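# A short proof of Bruin's optimal bounds for the difference between the Weil and Néron–Tate heights

Claude

*Autonomous unpublished manuscript*

*Résumé.* On redémontre les formules de Bruin pour les bornes exactes de $h-\hat h$ sur $E(\overline{\mathbf Q})$. Aux places finies, la formule de duplication et l'inégalité ultramétrique suffisent.

*Abstract.* We reprove Bruin's formulas for the exact bounds of $h-\hat h$ on $E(\overline{\mathbf Q})$. At the finite places, the duplication formula and the ultrametric inequality suffice.

*Mathematics Subject Classification:* 11G05, 11G50.

## 1. Introduction

Consider an elliptic curve
$$E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\tag{1.1}$$
whose coefficients are algebraic integers. Its Weil height $h$ and its Néron–Tate height $\hat h$ differ by a bounded function on $E(\overline{\mathbf Q})$. Estimates for this function are due, among others, to Silverman [6], to Cremona, Prickett and Siksek [2], and to Uchida [9]. Bruin [1, Théorème 2.1] determined its infimum and supremum. We give a simpler proof of his theorem, which is Theorem 2.1 below.

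The difficulty lies at the finite places. Bruin passes to a field over which $E$ has split semistable reduction, with an even number of components in each bad fibre. He then quotes [2, Proposition 8], which rests on the values of the local height on the components of the Néron model. The same local bounds, which go back to Tate, can be obtained from $v$-adic uniformisation; see [6, §4] and [8, §VI.4]. DeMarco, Krieger and Ye [3, §3] study the local heights of Legendre curves through the duplication map, using its dynamics on the Berkovich line.

Our proof needs no semistable reduction theorem, Néron model, Tate curve or Berkovich space. It rests on a remark about signs. The local height is given by a series of Tate, which may be formed with any Weierstrass equation. For an integral equation all its terms have the same sign, and this gives one bound. For a suitable equation, in general *not* integral, all its terms have the opposite sign, and this gives the other bound. Each bound is sharp because the terms all vanish at one point.

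The choice of this second equation (Lemma 3.1) is the only step for which we claim novelty. The normal forms involved are classical. One is that of Montgomery [4], up to completing the square. The other is that of Deuring, which serves in residue characteristic 2, as it does in [7, Appendix A]. The passage from local to global bounds by weak approximation is Bruin's.

### 1.1. Notation

For a number field $K$ and a place $v$ of $K$ above the place $p$ of $\mathbf Q$, we write:

- $\Omega_K$, $\Omega_K^{\rm fin}$, $\Omega_K^{\rm inf}$ for the sets of all places, finite places and infinite places;
- $\bar K_v$ for an algebraic closure of the completion $K_v$;
- $|\cdot|_v$ for the absolute value on $\bar K_v$ extending the usual one on $\mathbf Q_p$;
- $\epsilon_v=[K_v:\mathbf Q_p]$.

The absolute value used in [1] is our $|\cdot|_v^{\epsilon_v}$. For a finite extension $L/K$ we have
$$\sum_{w\mid v}\frac{\epsilon_w}{[L:\mathbf Q]}=\frac{\epsilon_v}{[K:\mathbf Q]}.\tag{1.2}$$

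The quantities $b_2,b_4,b_6,b_8,c_4,\Delta$ and $j=c_4^3/\Delta$ attached to a Weierstrass equation are those of [7, §III.1]. The discriminant of (1.1) is denoted by $\Delta_E$. We put $\log^+r=\log\max\{1,r\}$ and $x(O)=\infty$.

### 1.2. Heights

If $P\in E(\overline{\mathbf Q})$ and $x(P)=(X:Z)$ with $X,Z\in K$, then
$$h(P)=\frac1{[K:\mathbf Q]}\sum_{v\in\Omega_K}\epsilon_v\log\max\{|X|_v,|Z|_v\},\qquad \hat h(P)=\lim_{n\to\infty}4^{-n}h(2^nP).$$
These are the heights of [1] and [2].

## 2. The difference $h-\hat h$

Let $K$ be a number field containing the $a_i$.

### 2.1. Local heights

For any Weierstrass equation over $\bar K_v$, the duplication formula [7, III.2.3] reads $x(2P)=f(x)/g(x)$, where $x=x(P)$ and
$$f=x^4-b_4x^2-2b_6x-b_8,\qquad g=4x^3+b_2x^2+2b_4x+b_6.$$
Put
$$\Phi_v(P)=\frac{\max\{|f(x)|_v,|g(x)|_v\}}{\max\{1,|x|_v\}^4},\qquad\Phi_v(O)=1.$$
Since $f$ and $g$ are coprime, $\log\Phi_v$ is a bounded continuous function of $x\in\mathbf P^1(\bar K_v)$. If $v$ is finite and the equation is integral, then $\Phi_v\le1$.

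Let $\lambda_v$ be the local height on $E(\bar K_v)\setminus\{O\}$, normalised as in [8, Theorem VI.1.1]. It is characterised by two conditions. First, the function
$$\phi_v(P)=\log^+|x(P)|_v-2\lambda_v(P)$$
extends to a bounded continuous function on $E(\bar K_v)$. Second,
$$2\lambda_v(2P)=8\lambda_v(P)-\log|g(x(P))|_v+\tfrac12\log|\Delta|_v\qquad(2P\ne O).$$
A change of equation replaces $x$, $g$, $\Delta$ by $u^2x+r$, $u^6g$, $u^{12}\Delta$, which preserves both conditions. Hence *$\lambda_v$ does not depend on the equation*.

The second condition can be rewritten as
$$4\phi_v(P)-\phi_v(2P)=\tfrac12\log|\Delta|_v-\log\Phi_v(P),$$
and in this form it holds for all $P$, by continuity. Iterating gives Tate's series (compare [8, §VI.1] and [5, §3]):
$$\phi_v(P)=\frac16\log|\Delta|_v-\sum_{n\ge0}4^{-n-1}\log\Phi_v(2^nP).\tag{2.1}$$
It is valid for every equation, integral or not. As it converges uniformly, $\phi_v(P)$ is a continuous function of $x(P)\in\mathbf P^1(\bar K_v)$, which we also write as $\phi_v(x(P))$.

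From now on $\phi_v$ refers to the equation (1.1); it is the function so denoted in [1]. Let $L/K$ be finite and suppose that $x(P)\in\mathbf P^1(L)$. The product formula gives
$$\sum_{w\in\Omega_L}\epsilon_w\log|\Delta_E|_w=0,\qquad\sum_{w\in\Omega_L}\epsilon_w\log\Phi_w(P)=[L:\mathbf Q]\bigl(h(2P)-4h(P)\bigr).$$
Now sum (2.1) over the places of $L$. The two summations may be interchanged, since $\log\Phi_w\le0$ at all finite places. The sum over $n$ then telescopes, and we obtain the usual decomposition
$$h(P)-\hat h(P)=\frac1{[L:\mathbf Q]}\sum_{w\in\Omega_L}\epsilon_w\phi_w(x(P)).\tag{2.2}$$

### 2.2. The stable discriminant

We define $\Delta_E^{\rm stable}$ in terms of the denominator of $j$:
$$[K:\mathbf Q]\log\Delta_E^{\rm stable}=\sum_{v\in\Omega_K^{\rm fin}}\epsilon_v\log^+|j|_v.\tag{2.3}$$
By (1.2), it is independent of $K$.

In [1] it is defined as the $[K:\mathbf Q]$-th root of the norm of the minimal discriminant, for a field $K$ over which $E$ is semistable. The two definitions agree. Indeed, for a minimal equation at a semistable place, either $\Delta$ or $c_4$ is a unit, so that $|\Delta|_v^{-1}=\max\{1,|j|_v\}$.

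### 2.3. The main theorem

**Theorem 2.1** (Bruin [1, Théorème 2.1]). *Suppose that the coefficients of* (1.1) *are algebraic integers, and let $K$ be any number field containing them. Then*
$$[K:\mathbf Q]\inf_{P\in E(\overline{\mathbf Q})}\bigl(h(P)-\hat h(P)\bigr)=\sum_{v\in\Omega_K^{\rm inf}}\epsilon_v\inf_{E(\bar K_v)}\phi_v-\frac16\log|{\rm N}_{K/\mathbf Q}\Delta_E|,$$
$$[K:\mathbf Q]\sup_{P\in E(\overline{\mathbf Q})}\bigl(h(P)-\hat h(P)\bigr)=\sum_{v\in\Omega_K^{\rm inf}}\epsilon_v\sup_{E(\bar K_v)}\phi_v+\frac{[K:\mathbf Q]}{12}\log\Delta_E^{\rm stable}.$$

*Proof.* Let $m_v$ and $M_v$ be the infimum and supremum of $\phi_v$ on $E(\bar K_v)$. In Corollary 3.2 we shall prove that
$$m_v=\tfrac16\log|\Delta_E|_v,\qquad M_v=\tfrac1{12}\log^+|j|_v\qquad\text{for finite }v.$$
In particular, $\phi_v=0$ for $v$ outside the finite set $S$ of places that are infinite or divide $\Delta_E$. Moreover, by the product formula and (2.3), the right-hand sides in the theorem are $\sum_v\epsilon_vm_v$ and $\sum_v\epsilon_vM_v$, the sums being over all places of $K$.

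Put $M=[K:\mathbf Q]^{-1}\sum_v\epsilon_vM_v$. A place $w\mid v$ of a finite extension $L/K$ is induced by a $K$-embedding $\sigma_w:L\to\bar K_v$, and $\phi_w=\phi_v\circ\sigma_w$ on $\mathbf P^1(L)$. Thus (2.2) and (1.2) give $h-\hat h\le M$ on $E(\overline{\mathbf Q})$.

Conversely, let $\eta>0$. The algebraic numbers are dense in $\mathbf P^1(\bar K_v)$, so for each $v\in S$ there is an algebraic number $\xi_v\in\bar K_v$ with $\phi_v(\xi_v)>M_v-\eta$. Let $L/K$ be a finite extension splitting the minimal polynomials of all the $\xi_v$. Then $\xi_v\in\sigma_w(L)$ whenever $w\mid v$.

By weak approximation and continuity, there is a single $\xi\in L$ with $\phi_v(\sigma_w\xi)>M_v-\eta$ for all $v\in S$ and all $w\mid v$. For a point $P$ with $x(P)=\xi$, formulas (2.2) and (1.2) give
$$h(P)-\hat h(P)\ge M-\eta\cdot\#S.$$
Hence $\sup(h-\hat h)=M$. Applying the same reasoning to $\hat h-h$ and the functions $-\phi_v$ gives the infimum. ∎

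## 3. The functions $\phi_v$ at the finite places

Fix a finite place $v$, and omit it from the notation $|\cdot|_v$ and $\Phi_v$. Congruences are taken modulo the maximal ideal $\{a\in\bar K_v:|a|<1\}$.

**Lemma 3.1.** *Over $\bar K_v$, the curve $E$ has a Weierstrass equation, possibly not integral, which is satisfied by $T=(0,0)$ and whose discriminant $D$ and function $\Phi$ have the following properties:*

(a) $|D|^2=\max\{1,|j|\}$;

(b) $\Phi\ge1$ *everywhere;*

(c) $\Phi(2^nT)=1$ *for all $n\ge0$.*

*Proof.* As $\bar K_v$ is algebraically closed, it suffices to find such an equation with invariant $j$. Consider the cubic
$$(X+16)^3-jX=X^3+48X^2+(768-j)X+2^{12}.\tag{3.1}$$

*Case 1: the cubic has a root $D$ with $|D|\ge1$.* Choose $t$ with $t^4=D+64$, and take the equation
$$y^2+txy=x^3+x.$$
Its discriminant is $t^4-64=D$, and $c_4=t^4-48=D+16$. Its invariant is therefore $(D+16)^3/D=j$. It follows that $|j|=|D|^2$ if $|D|>1$, and $|j|\le1$ if $|D|=1$. This is (a).

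For this equation,
$$f=(x^2-1)^2,\qquad g=4x^3+t^2x^2+4x=4x(x\mp1)^2+(t^2\pm8)x^2.$$
Thus $\Phi(T)=1$ and $2T=O$, which gives (c).

For (b), note first that both numbers $t^2\pm8$ have absolute value at least 1. They differ by 16, so if one had absolute value $<1$, the other would have absolute value $\le1$, whereas their product is $D$. Now there are two possibilities for $x\in\bar K_v$.

- If $|x^2-1|\ge1$, then $|f(x)|=\max\{1,|x|\}^4$.
- If $|x^2-1|<1$, then $|x\mp1|<1$ for some choice of sign. Hence $|x|=1$ and $|g(x)|=|t^2\pm8|\ge1$.

In either event $\Phi\ge1$.

*Case 2: all roots of the cubic have absolute value $<1$.* The coefficients of (3.1) then show that $2\equiv0$ and $j\equiv0$. Let $t$ be a root of the monic polynomial
$$X^3(X^3-24)^3-j(X^3-27).$$
This polynomial is congruent to $X^{12}$, so $t\equiv0$. Take the equation
$$y^2+txy+y=x^3.$$
Its discriminant $D=t^3-27$ is a unit, and $c_4=t(t^3-24)$. So its invariant is $j$, and (a) holds. Moreover,
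$$f=x^4-tx^2-2x\equiv x^4,\qquad g=4x^3+(tx+1)^2\equiv1$$
coefficientwise. Hence $\Phi=1$ everywhere, which gives (b) and (c). ∎

**Corollary 3.2.** *For the integral equation* (1.1),
$$\min_{E(\bar K_v)}\phi_v=\frac16\log|\Delta_E|,\qquad\max_{E(\bar K_v)}\phi_v=\frac1{12}\log^+|j|.$$

*Proof.* First apply (2.1) to the equation of Lemma 3.1, whose coordinate and function $\Phi$ we denote by $x'$ and $\Phi'$. For $P\ne O$, property (a) gives
$$-2\lambda_v(P)=\frac1{12}\log^+|j|-\log^+|x'(P)|-\sum_{n\ge0}4^{-n-1}\log\Phi'(2^nP).$$
By (b) and (c), it follows that
$$-2\lambda_v(P)\le\tfrac1{12}\log^+|j|,\qquad\text{with equality for }P=T.\tag{3.2}$$

Now return to (1.1). Here $\Phi\le1$, so (2.1) gives $\phi_v\ge\frac16\log|\Delta_E|$, with equality at $O$. This proves the first formula.

If $|x(P)|\le1$, then $\phi_v(P)=-2\lambda_v(P)\le\frac1{12}\log^+|j|$ by (3.2).

If $x=x(P)$ satisfies $|x|>1$, then $|f(x)|=|x|^4>|g(x)|$. So $\Phi(P)=1$, and either $2P=O$ or $|x(2P)|>1$. By induction the series in (2.1) vanishes, and $\phi_v(P)=\phi_v(O)=\frac16\log|\Delta_E|\le0$.

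Thus $\phi_v\le\frac1{12}\log^+|j|$ everywhere. This value is attained, because $\phi_v(T)\ge-2\lambda_v(T)=\frac1{12}\log^+|j|$. ∎

The proof of Theorem 2.1 is now complete; it does not depend on the next two sections.

## 4. An algorithm

The series (2.1) also shows that the archimedean terms in Theorem 2.1 can be computed to any precision. The method is close to those of [2, §9] and [9]. We make no claim that it competes in speed with the algorithm of [1, §5], which uses elliptic functions.

Let $v$ be infinite. Let $F:\mathbf C^2\to\mathbf C^2$ be the homogenisation of $(f,g)$ in degree 4, let $F^N$ be its $N$-th iterate, and let $\|\cdot\|$ be the maximum norm. Represent $x(P)$ by a vector $u=(z,1)$ or $u=(1,z)$ with $|z|\le1$. Since $\Phi_v(2^nP)=\|F^{n+1}(u)\|/\|F^n(u)\|^4$, the first $N$ terms of (2.1) telescope, and
$$\Bigl|\phi_v(P)-\tfrac16\log|\Delta_E|_v+4^{-N}\log\|F^N(u)\|\Bigr|\le\frac{C}{3\cdot4^N},\qquad C=\max|\log\Phi_v|.$$

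On each of the two discs $|z|\le1$, the function $\|F^N(u)\|$ is positive, and a Lipschitz constant can be read off from the coefficients of $F^N$. Evaluation on finer and finer grids therefore encloses its minimum and maximum in arbitrarily small intervals. Doing this for $N=1$ bounds $C$. Doing it for large $N$ then gives $\inf\phi_v$ and $\sup\phi_v$ to the required precision.

## 5. An example

Both cases of Lemma 3.1 occur for the curve 11A3,
$$y^2+y=x^3-x^2,\qquad\Delta_E=-11,\qquad j=-2^{12}/11.$$
At $v=2$ the cubic (3.1) is congruent to $X^3$, so Case 2 applies. At $v=11$ it has a root with $|D|=11^{1/2}$, so Case 1 applies. There $|t|=11^{1/8}$, and the auxiliary equation is not integral.

The function $\phi_{11}$ has minimum $-\frac16\log11$ and maximum $\frac1{12}\log11$, and $\phi_p=0$ for every other prime $p$. The archimedean extrema computed in [1, §6.1] are $-0.156\ldots$ and $0.597\ldots$. Adding these contributions recovers Bruin's values, approximately $-0.556$ and $0.798$, for the infimum and supremum of $h-\hat h$.
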